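\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\mc}{\mathcal}
\newcommand{\bs}{\backslash}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{propA}[thmA]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Improper cubulations and lifting short loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Groves and Manning proved that a hyperbolic group is virtually special if it acts cocompactly on a CAT$(0)$ cube complex with quasi-convex, virtually special cell stabilizers. We give a short proof which uses no complexes of groups: the quotient of the cube complex by a suitable Dehn filling kernel is CAT$(0)$ because loops of at most six cubes lift. We also give a short proof of their theorem that hyperplane stabilizers are quasi-convex exactly when cell stabilizers are.
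\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two theorems account for most of the hyperbolic groups known to be virtually special. The first concerns proper actions on cube complexes, and the second concerns actions on trees.

\begin{theorem}[Agol {\cite[Theorem 1.1]{Agol}}]\label{t:agol}
A hyperbolic group acting properly and cocompactly on a CAT$(0)$ cube complex has a finite-index subgroup which acts freely with special quotient. In particular, the hyperplanes of this quotient are embedded and two-sided.
\end{theorem}

\begin{theorem}[Wise {\cite[Theorem 13.3]{Wise}}, see also {\cite[Section 10]{AGM16}}]\label{t:wise}
Let $G$ be a hyperbolic group which splits as an amalgam or HNN extension. If the edge and vertex groups are quasi-convex and the vertex groups are virtually special, then $G$ is virtually special.
\end{theorem}

Groves and Manning \cite{GM23} unified these by studying cocompact actions which need not be proper. The purpose of this paper is to give short proofs of their two main results.

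\begin{thmA}[{\cite[Theorem A]{GM23}}]\label{t:qc}
Let a hyperbolic group act cocompactly on a CAT$(0)$ cube complex. If one of the following families consists of quasi-convex subgroups, then all three do:
\begin{enumerate}
\item\label{i:hyp} the hyperplane stabilizers;
\item\label{i:vert} the vertex stabilizers;
\item\label{i:cell} the cell stabilizers.
\end{enumerate}
\end{thmA}

\begin{thmA}[{\cite[Theorem D]{GM23}}]\label{t:main}
Let the hyperbolic group $G$ act cocompactly on a CAT$(0)$ cube complex $X$. If every cell stabilizer is quasi-convex and virtually special, then $G$ is virtually special.
\end{thmA}

As in \cite{GM23}, the plan for Theorem \ref{t:main} is to make the action proper by Dehn filling. The difficulty is to keep the quotient of $X$ non-positively curved. Groves and Manning encode loops in links as paths in a complex of groups, translate the link condition into five conditions on products of cosets, and show that long fillings satisfy these. We replace this analysis by one property of an action on a graph.

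\begin{definition}
Let a group $K$ act on a simplicial graph $\Gamma$. The vertices of $K\bs\Gamma$ are the $K$--orbits of vertices, and two orbits (possibly equal) are adjacent if they have adjacent representatives. The action has the \emph{$m$--lifting property} if every closed path of length at most $m$ in $K\bs\Gamma$ is the image of some closed path in $\Gamma$.
\end{definition}

Paths always lift, so the requirement is only that one of the lifts closes up. The $1$--lifting property says that $K\bs\Gamma$ is again simplicial. Our filling theorem does not mention cube complexes.

\begin{thmA}\label{t:fill}
Let the hyperbolic group $G$ act cocompactly on a simplicial graph $\Gamma$, with quasi-convex, virtually special vertex stabilizers. For each $m\ge1$ there is a normal subgroup $K\lhd G$ so that
\begin{enumerate}
\item $K$ is generated by elements which fix a vertex;
\item the action of $K$ on $\Gamma$ has the $m$--lifting property; and
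\item $G/K$ is hyperbolic, and acts on $K\bs\Gamma$ with finite vertex stabilizers.
\end{enumerate}
\end{thmA}

Given a CAT$(0)$ cube complex $X$, let $\Gamma_X$ be the graph whose vertices are the cubes of $X$, two distinct cubes being adjacent if some cube contains both.

\begin{propA}\label{p:cat0}
Let $K$ act on a finite-dimensional CAT$(0)$ cube complex $X$. Suppose that $K$ is generated by elements which stabilize a cube, and that its action on $\Gamma_X$ has the $6$--lifting property. Then $K\bs X$ is a CAT$(0)$ cube complex.
\end{propA}

We now deduce the main theorem from these statements.

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Theorem \ref{t:fill} to $\Gamma_X$ with $m=6$. By Proposition \ref{p:cat0}, $K\bs X$ is a CAT$(0)$ cube complex. The hyperbolic group $G/K$ acts on it cocompactly with finite cell stabilizers, and hence properly. (This recovers \cite[Theorem F]{GM23}.) Replace $G$ by the preimage of the finite-index subgroup of $G/K$ given by Theorem \ref{t:agol}. The hyperplanes of $G\bs X$ are now embedded and two-sided, so:
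\begin{itemize}
\item[$(\ast)$] no hyperplane of $X$ crosses one of its translates, and no element of $G$ exchanges the two sides of a hyperplane.
\end{itemize}

We prove the theorem for actions satisfying $(\ast)$ by induction on the number of orbits of edges. If there are no edges, then $G$ is a vertex stabilizer. Otherwise choose a hyperplane $W$. Its translates are disjoint, and $G$ acts on their dual tree without inversions and with one orbit of edges. The edge group $\Stab(W)$ is quasi-convex by Theorem \ref{t:qc}.

The vertices of the tree correspond to the components $C$ of the subcomplex formed by the cubes missing every translate of $W$. These components are convex, disjoint, and permuted by $G$. By Proposition \ref{p:convex} below, applied to $X^{(1)}$, the group $\Stab(C)$ is quasi-convex, and hence hyperbolic. Any element of $G$ taking a cell of $C$ into $C$ preserves $C$. Thus $\Stab(C)$ acts cocompactly on $C$, with fewer orbits of edges, and each cell of $C$ has the same stabilizer in $\Stab(C)$ as in $G$. These stabilizers are quasi-convex in $\Stab(C)$, and $(\ast)$ is inherited. By induction $\Stab(C)$ is virtually special, and Theorem \ref{t:wise} finishes the proof.
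\end{proof}

Theorem \ref{t:qc} is proved in Section \ref{s:qc}, Proposition \ref{p:cat0} in Section \ref{s:cat0}, and Theorem \ref{t:fill} in Section \ref{s:fill}. Appendix \ref{s:app} contains an elementary lemma about hyperbolic spaces which is used twice. Besides Theorems \ref{t:agol} and \ref{t:wise} and standard facts, we quote the Dehn filling theorem and the Malnormal Special Quotient Theorem (Theorems \ref{t:dehn} and \ref{t:msqt}). All four are also inputs to \cite{GM23}. No result of \cite{GM23} is used, nor is the theory of relatively quasi-convex subgroups.

\subsection{Relation to earlier work}
The outline of the proof above is that of Groves and Manning, who credit a referee with the use of dual trees. We know of no proof of Theorem \ref{t:main} other than theirs. Their results on fillings have since been applied in \cite{EG} and extended in \cite{Wan,BRR}.

Induction on height by Dehn filling is due to Agol, Groves and Manning \cite{AGM09}, \cite[Appendix]{Agol}, and finiteness of height is due to Gitik, Mitra, Rips and Sageev \cite{GMRS}. Apart from the lifting property, the conclusions of Section \ref{s:fill} are versions of results in those papers, reproved here from a single lemma. The shortening step in that lemma is a Greendlinger-type argument, as in \cite[Section 4]{AGM09} and \cite{DGO}. Its closest relative is the proof of \cite[Theorems 6.5 and 6.7]{GM23}. The idea of closing up a lifted polygon by repeatedly rotating part of it comes from Dahmani, Hagen and Sisto \cite{DHS}, and the name ``bending'' from Clay and Mangahas \cite{CM}.

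What is gained here is that bending applies directly to loops of cubes. Section \ref{s:cat0} then takes the place of Sections 2, 4 and 5 of \cite{GM23}. In Theorem \ref{t:qc} we keep two ideas from \cite{GM23}: trapping a geodesic which crosses a hyperplane twice, and covering a hyperplane stabilizer by cosets of cell stabilizers. Their induction over intersections of hyperplanes is replaced by a counting argument, and their quasi-convexity criterion by the textbook proof of the Morse Lemma.

\subsection{Notation and conventions}
A group is \emph{virtually special} if some finite-index subgroup is the fundamental group of a compact cube complex admitting a local isometry to a Salvetti complex. Such groups are residually finite \cite{HW}. Actions are by combinatorial automorphisms, and \emph{cocompact} means that there are finitely many orbits of cells. Graphs need not be locally finite. Stabilizers, written $\Stab(v)$ or $G_v$, are setwise unless we say otherwise. We write $d_G$ for a word metric on $G$, and $B(r)$ for its ball of radius $r$ about $1$. A bar denotes the image in a quotient.

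A geodesic space is \emph{$\delta$--hyperbolic} if its triangles are $\delta$--slim. We freely use basic facts about quasi-convexity \cite{BH} and hyperplanes \cite{Sageev}. In particular, quasi-convexity of subgroups of a hyperbolic group is preserved by finite intersections and by commensurability.

\section{Quasi-convexity of stabilizers}\label{s:qc}

In this section $G$ is hyperbolic, and we prove Theorem \ref{t:qc}. The stabilizer of a cube contains the intersection of the stabilizers of its vertices with finite index, so \eqref{i:vert} and \eqref{i:cell} are equivalent. For the other implications we use the following.

\begin{observation}\label{o:cosets}
Let $v$ be a point and $V_0$ a finite subset of a $G$--set. Then $\{g\in G\mid g^{-1}v\in V_0\}$ is a finite union of cosets $G_vg$. If nonempty, it is therefore at finite Hausdorff distance from $G_v$.
\end{observation}

Suppose that $V$ is a $G$--set and that $V_0$ is a finite subset meeting every orbit. The \emph{fiber} over $v\in V$ is the nonempty set
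\[ A_v=\{g\in G\mid g^{-1}v\in V_0\}. \]
We have $gA_v=A_{gv}$, and
\begin{equation}\label{e:near}
d_G(g,A_v)\le r \iff g^{-1}v\in B(r)V_0 .
\end{equation}
In particular each element of $G$ lies in only finitely many fibers. If the stabilizers $G_v$ are quasi-convex, then the fibers are uniformly quasi-convex, by Observation \ref{o:cosets}. When $V$ is the vertex set of a cocompact $G$--graph, we always include in $V_0$ both ends of one edge from each orbit. The fibers over adjacent vertices then intersect.

\subsection{From hyperplanes to vertices}

\begin{proof}[Proof of \eqref{i:hyp}$\implies$\eqref{i:vert}]
Fix a vertex $v$ of the cube complex. Let $V$ be the set of hyperplanes, and include in $V_0$ every hyperplane which separates $v$ from $sv$, where $s$ is a generator of $G$ or the inverse of one. If a hyperplane $W$ separates $gv$ from $g'v$, then every path from $g$ to $g'$ in the Cayley graph meets $A_W$. Let $\lambda$ be a quasi-convexity constant for all the $A_W$.

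Let $p$ be a vertex of a geodesic with endpoints in $G_v$. If $W$ separates $v$ from $pv$, then the geodesic meets $A_W$ on both sides of $p$, so $p^{-1}W\in B(\lambda)V_0$ by \eqref{e:near}. In other words, every hyperplane separating $p^{-1}v$ from $v$ belongs to the finite set $B(\lambda)V_0$. A vertex is determined by the hyperplanes separating it from $v$, so $p^{-1}v$ lies in a finite set independent of $p$ and of the geodesic. By Observation \ref{o:cosets}, $d_G(p,G_v)$ is uniformly bounded.
\end{proof}

\subsection{From cells to hyperplanes}

\begin{proposition}\label{p:convex}
Let $G$ act cocompactly on a connected graph $\Gamma$ with quasi-convex vertex stabilizers. Let $C$ be a nonempty isometrically embedded subgraph so that each vertex of $\Gamma$ lies in only finitely many translates of $C$. Then $\Stab(C)$ is quasi-convex.
\end{proposition}

\begin{proof}
Let $Z$ be the union of the fibers over the vertices of $C$. Thus $g\in Z$ exactly when $g^{-1}C$ is one of the finitely many translates of $C$ meeting $V_0$. By Observation \ref{o:cosets}, it suffices to show that $Z$ is quasi-convex.

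Let $x\in A_u$ and $y\in A_w$, with $u,w\in C$. Since $u\in xV_0$ and $w\in yV_0$, and orbit maps are Lipschitz, $d_\Gamma(u,w)\le L(d_G(x,y)+1)$ for a uniform constant $L$. Let $u=v_0,\dots,v_n=w$ be a geodesic of $\Gamma$ lying in $C$, and choose $x_i\in A_{v_{i-1}}\cap A_{v_i}$. Each of the $n+1$ segments of the broken geodesic through $x,x_1,\dots,x_n,y$ has its ends in a single fiber contained in $Z$, and so stays uniformly close to $Z$. Lemma \ref{l:criterion} applies.
\end{proof}

\begin{proof}[Proof of \eqref{i:cell}$\implies$\eqref{i:hyp}]
Let $\Gamma$ be the $1$--skeleton of the cubical subdivision. Its vertex stabilizers are the cell stabilizers of the original complex. Each hyperplane is a convex subcomplex of the subdivision, and each vertex of $\Gamma$ lies in finitely many hyperplanes. Apply Proposition \ref{p:convex} to the $1$--skeleton of a hyperplane.
\end{proof}

\section{Short loops and CAT$(0)$ quotients}\label{s:cat0}

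In this section we prove Proposition \ref{p:cat0}. Write $\ol X=K\bs X$. By Gromov's criterion \cite[II.5.4 and II.5.20]{BH}, we must show that $\ol X$ is a simply connected cube complex whose vertex links are simplicial and flag.

\subsection{The quotient is a simply connected cube complex}
By the $1$--lifting property, distinct faces of a cube lie in distinct $K$--orbits. So an element of $K$ which stabilizes a cube fixes it pointwise, and every closed cube embeds in $\ol X$. Thus $\ol X$ is a cube complex, whose cubes are the vertices of $K\bs\Gamma_X$.

Simple connectivity is a case of Armstrong's theorem \cite{Armstrong}, and we recall the argument. Fix a vertex $o$. Sending $k$ to the image of a path from $o$ to $ko$ defines a homomorphism $K\to\pi_1(\ol X,\bar o)$, which is onto because edge paths lift. If $k$ fixes a vertex $u$, we may use a path $\alpha$ from $o$ to $u$ followed by the reverse of $k\alpha$. Its image is null-homotopic. Such elements generate $K$, so $\pi_1(\ol X,\bar o)$ is trivial.

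\subsection{The links are simplicial}
Suppose that $\bar\alpha$ is a proper face of a cube $\bar\sigma$ of $\ol X$. Then the two are adjacent in $K\bs\Gamma_X$. Moreover any adjacent lifts satisfy $\alpha\subset\sigma$, because they lie in a common cube and this cube embeds in $\ol X$. Lifting a path therefore preserves inclusions between consecutive terms.

Fix a vertex $\bar v$ of $\ol X$. Say that a cube containing $\bar v$ is \emph{spanned} by the set $S$ of its edges at $\bar v$. Since the cube is embedded, its dimension is $|S|$, and each subset of $S$ spans one of its faces. The link of $\bar v$ is simplicial provided that no set spans two different cubes.

Let $S$ be a smallest set spanning two cubes $\bar\sigma\ne\bar\tau$. It contains distinct edges $a,b$. By minimality, $S\setminus\{a\}$ and $S\setminus\{b\}$ span unique cubes $\bar\alpha$ and $\bar\beta$, which are faces of both $\bar\sigma$ and $\bar\tau$. Lift the closed path $\bar\alpha,\bar\sigma,\bar\beta,\bar\tau,\bar\alpha$ to a closed path $\alpha,\sigma,\beta,\tau,\alpha$. As $X$ is CAT$(0)$, the intersection $\sigma\cap\tau$ is a face of both $\sigma$ and $\tau$. It contains two distinct codimension--one faces of each, so $\sigma=\tau$. This is a contradiction.

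\subsection{The links are flag}
Suppose not. Let $S$ be a smallest set of edges at $\bar v$ which pairwise span squares but do not span a cube. Then $S$ contains distinct edges $a,b,c$, and each proper subset of $S$ spans a unique cube. The cubes spanned by
\[ S\setminus\{a\},\quad S\setminus\{a,b\},\quad S\setminus\{b\},\quad S\setminus\{b,c\},\quad S\setminus\{c\},\quad S\setminus\{c,a\} \]
form a closed path of length six. Lift it to a closed path in $\Gamma_X$.

Each lifted cube contains exactly one vertex over $\bar v$. Consecutive cubes are nested, so this is the same vertex $v$ for all six. Similarly, for each $e\in S$ the terms containing $e$ are consecutive in the cyclic order, so the corresponding lifted cubes all contain the same edge $\tilde e$ over $e$. Any two elements of $S$ lie together in one of the six sets. Hence the edges $\tilde e$ pairwise span squares at $v$. The link of $v$ is flag, so they span a cube, and its image is spanned by $S$. This contradiction completes the proof of Proposition \ref{p:cat0}. \qed

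\section{Dehn filling and bending}\label{s:fill}

In this section we prove Theorem \ref{t:fill}. We construct one filling which has the $m$--lifting property and lowers the height of the action, and then we iterate.

\subsection{Fillings and the cusped space}
Let $P_1,\dots,P_s$ be infinite quasi-convex subgroups of a hyperbolic group $G$. Suppose that the family is \emph{almost malnormal}: $P_i\cap gP_jg^{-1}$ is finite unless $i=j$ and $g\in P_i$. Normal subgroups $N_i\lhd P_i$ determine the \emph{filling} $G/K$, where $K$ is their normal closure in $G$. A statement holds for \emph{sufficiently long} fillings if it holds whenever the $N_i$ avoid a certain finite subset of $G\setminus\{1\}$.

Choose a finite generating set of $G$ containing one for each $P_i$. The \emph{cusped space} $Y$ of \cite{GM08} is the Cayley graph with a \emph{horoball} attached to each coset $gP_i$. This horoball is a graph with vertex set $gP_i\times\mathbb Z_{\ge0}$, where $(x,0)$ is identified with $x$. Vertical edges join $(x,n)$ to $(x,n+1)$, and horizontal edges join $(x,n)$ to $(y,n)$ when $0<d_{P_i}(1,x^{-1}y)\le2^n$. The \emph{depth} of a point is its distance from the Cayley graph. The graph $Y$ is locally finite, and $G$ acts freely on its vertices, with finitely many orbits at each depth. We write $d$ for the path metrics on $Y$ and on $K\bs Y$.

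\begin{theorem}[Dehn filling]\label{t:dehn}
There is an integer $\delta\ge1$ so that $Y$ is $\delta$--hyperbolic and the following holds. For any finite $\Omega\subset G\setminus\{1\}$ and all sufficiently long fillings, $K\cap\Omega=\emptyset$, $K\cap P_i=N_i$ for each $i$, and $K\bs Y$ is $\delta$--hyperbolic.
\end{theorem}

Hyperbolicity of $Y$ is \cite[Theorem 7.11]{Bowditch} together with \cite[Theorem 3.25]{GM08}. The statements about $K\cap \Omega$ and $K\cap P_i$ are in \cite[Theorem 1.1]{Osin}. The uniform constant is \cite[Proposition 2.3]{AGM09}; see \cite[Proposition 2.2]{GM21} for a version allowing torsion.

\begin{theorem}[Malnormal Special Quotient Theorem, {\cite[Theorem 12.2]{Wise}}, {\cite[Corollary 2.8]{AGM16}}]\label{t:msqt}
Suppose in addition that $G$ is virtually special. There are finite-index subgroups $\dot P_i\le P_i$ so that $G/K$ is virtually special whenever each $N_i$ is a finite-index normal subgroup of $P_i$ contained in $\dot P_i$.
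\end{theorem}

The family $\{G\}$ is allowed in both theorems. In that case $Y$ and $K\bs Y$ are single horoballs, which are uniformly hyperbolic \cite[Theorem 3.8]{GM08}, and the other assertions are trivial.

\subsection{The peripheral structure of an action}
From now on $G$, $\Gamma$ and $m$ are as in Theorem \ref{t:fill}. Let $V$ be the vertex set of $\Gamma$, with fibers $A_v$ as in Section \ref{s:qc}. The \emph{height} $h$ of the action is the supremum of the number of vertices fixed by an infinite subgroup of $G$. We set $h=0$ if all vertex stabilizers are finite.

\begin{lemma}[cf.\ \cite{GMRS}]\label{l:height}
Some finite subset of $V$ contains a translate of every subset of $V$ with infinite pointwise stabilizer. In particular $h$ is finite.
\end{lemma}

\begin{proof}
An infinite subgroup of $G$ contains an element $g$ of infinite order. Let $x$ be a vertex of a geodesic line in the Cayley graph joining the two fixed points of $g$ in $\partial G$. If $g$ fixes $v$ then it preserves $A_v$, so both ends of the line are limit points of $A_v$. Uniform quasi-convexity of the fibers gives $d_G(x,A_v)\le c$, with $c$ independent of $g$ and $v$. By \eqref{e:near}, $x^{-1}$ carries every vertex fixed by $g$ into $B(c)V_0$.
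\end{proof}

Until the final proof of this section we assume $h\ge1$. Let $\mc F$ be the collection of $h$--element subsets of $V$ with infinite pointwise stabilizer. For $F\in\mc F$ let $P_F=\Stab(F)$. This group contains $\bigcap_{v\in F}G_v$ with finite index, so it is quasi-convex and residually finite. By the definition of $h$,
\begin{equation}\label{e:full}
G_v\cap P_F\text{ has finite index in $P_F$ if $v\in F$, and is finite if $v\notin F$.}
\end{equation}
Hence $P_F\cap P_{F'}$ is finite whenever $F\ne F'$. By Lemma \ref{l:height} there are finitely many orbits in $\mc F$. If $F_1,\dots,F_s$ represent them, then the groups $P_i=P_{F_i}$ form an almost malnormal family. Let $Y$ be its cusped space, and let $\delta$ be as in Theorem \ref{t:dehn}. For $F=gF_i$, write $C_F$ for the coset $gP_i$ and $\mc H_F$ for the vertex set of the horoball on it. The stabilizer of this horoball is $P_F$.

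Enlarge $V_0$ so that it contains every $F_i$. Then $C_F\subseteq A_v$ whenever $v\in F$. Define
\[ Z_v=A_v\cup\bigcup_{F\ni v}\mc H_F . \]
The depth-zero part of $Z_v$ is $A_v$, and a vertex of positive depth in $\mc H_F$ lies in $Z_v$ if and only if $v\in F$. So each vertex of $Y$ lies in finitely many of these sets. Also $gZ_v=Z_{gv}$, and $Z_v$ meets $Z_w$ if $v$ and $w$ are adjacent.

\begin{lemma}\label{l:Zqc}
There is a $\lambda$ so that every $Z_v$ is $\lambda$--quasi-convex in $Y$.
\end{lemma}

\begin{proof}
There are finitely many orbits, so we may fix $v$. Let $\rho\colon G\to A_v$ be a closest point projection for $d_G$. Since $A_v$ is quasi-convex and quadrilaterals are slim, there is a constant $c$ with the following standard property: if $d_G(\rho x,\rho y)>c$, then any word geodesic from $x$ to $y$ passes within $c$ of both $\rho x$ and $\rho y$. In particular $d_G(\rho x,\rho y)\le d_G(x,y)+2c$.

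We claim that the sets $\rho(C_F)$ with $v\notin F$ have uniformly bounded diameter. The cosets $C_F$ are uniformly quasi-convex in $G$. So for some uniform $c'$, any two points of $\rho(C_F)$ more than $c$ apart lie in
\[ J(v,F)=\{a\in A_v\mid d_G(a,C_F)\le c'\}. \]
If $a\in J(v,F)$, then $a^{-1}(v,F)$ belongs to the finite set $V_0\times\{F'\mid d_G(1,C_{F'})\le c'\}$. By Observation \ref{o:cosets} and \eqref{e:full}, each $J(v,F)$ with $v\notin F$ is finite. It also follows that there are only finitely many of these sets up to translation. This proves the claim.

Extend $\rho$ to the vertices of $Y$, by the identity on $\mc H_F$ if $v\in F$, and by $\rho(x,n)=\rho(x)$ on the other horoballs. This is a retraction onto $Z_v$, and it sends adjacent vertices to points at uniformly bounded distance. Applying it to the vertices of a geodesic between two points of $Z_v$ verifies the hypothesis of Lemma \ref{l:criterion}.
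\end{proof}

\subsection{Choosing the filling}
Set
\[ r=\lambda+5\delta,\qquad R=2r+1+(2m+20)\delta . \]
A \emph{chain} is a sequence $v_0,\dots,v_n$ in $V$ with $0\le n\le m$ and $d(Z_{v_{i-1}},Z_{v_i})\le2r+1$ for $1\le i\le n$. Every path in $\Gamma$ of length at most $m$ is a chain.

\begin{observation}\label{o:chain}
If $v_0,\dots,v_n$ is a chain, then any geodesic from a point of $Z_{v_0}$ to a point of $Z_{v_n}$ lies within $R$ of $Z_{v_0}\cup\dots\cup Z_{v_n}$.
\end{observation}

Indeed, its endpoints are joined by a concatenation of $2n+1$ geodesics, each within $2r+1$ of this union, and the resulting polygon is $2m\delta$--slim.

Given $N_i\lhd P_i$ and $F=gF_i$, write $N_F=gN_ig^{-1}$. The kernel $K$ of the filling is generated by the groups $N_F$. Write $\ol G=G/K$ and $\ol Y=K\bs Y$.

\begin{lemma}\label{l:choice}
There are finite-index normal subgroups $N_i\lhd P_i$ so that
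\begin{enumerate}
\item[(a)] each $N_F$ fixes $F$ pointwise;
\item[(b)] $G_v/\langle N_F\mid F\ni v\rangle$ is virtually special for every $v\in V$;
\item[(c)] $\ol Y$ is $\delta$--hyperbolic, and $K\cap P_F=N_F$ for every $F$; and
\item[(d)] $d(y,ky)>20\delta$ for every $k\in K\setminus\{1\}$ and every vertex $y$ of depth at most $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a given $v$, the sets $F\in\mc F$ containing $v$ fall into finitely many $G_v$--orbits. As $F$ runs over representatives, the groups $G_v\cap P_F$ form an almost malnormal family of quasi-convex subgroups of $G_v$. If (a) holds, the group in (b) is a filling of $G_v$ along this family. Apply Theorem \ref{t:msqt} to $G_v$, for one $v$ in each orbit. We see that (a) and (b) hold as soon as each $N_i$ lies in a certain finite-index subgroup of $P_i$.

There are finitely many orbits of vertices $y$ as in (d), and each such vertex is moved at most $20\delta$ by only finitely many elements of $G$. Since $K$ is normal, Theorem \ref{t:dehn} gives (c) and (d) for sufficiently long fillings. The $P_i$ are residually finite, so all the requirements can be met at once.
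\end{proof}

We fix such a filling.

\subsection{Bending}
Let $v_0,\dots,v_n$ be a chain, and suppose that $v_i\in F$ and $k\in N_F$. \emph{Bending by $k$} produces the sequence
\[ v_0,\dots,v_{i-1},\ v_i=kv_i,\ kv_{i+1},\dots,kv_n . \]
Each consecutive pair is replaced by a $K$--translate of itself. So bending takes chains to chains and paths to paths, and it changes neither $v_0$ nor the image in $K\bs\Gamma$.

Recall that a path is a \emph{$9\delta$--local geodesic} if its subpaths of length at most $9\delta$ are geodesics. In a $\delta$--hyperbolic space, such a path is within Hausdorff distance $3\delta$ of any geodesic with the same endpoints, and it has length zero if it is closed \cite[III.H.1.13--1.14]{BH}.

\begin{lemma}\label{l:bend}
Let $v_0,\dots,v_n$ be a chain, and let $x\in Z_{v_0}$ and $y\in Z_{v_n}$. The chain can be bent successively by elements $k_1,\dots,k_t$, with $t\ge0$, so that some geodesic from $x$ to $k_t\cdots k_1y$ projects to a $9\delta$--local geodesic in $\ol Y$.
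\end{lemma}

\begin{proof}
We induct on $d(x,y)$. Suppose that a geodesic $[x,y]$ does not project to a $9\delta$--local geodesic. Then it contains vertices $a,b$, in this order, so that
\[ d(a,kb)<d(a,b)\le10\delta \]
for some $k\in K$. Here $k\ne1$ and $d(b,kb)<20\delta$. By Lemma \ref{l:choice}(d), $b$ has depth greater than $R$ in some $\mc H_F$. Every vertex within $R$ of $b$ is therefore at positive depth in $\mc H_F$.

One such vertex is $kb$, so $k\in K\cap P_F=N_F$. By Observation \ref{o:chain}, some such vertex lies in one of the $Z_{v_i}$, so $v_i\in F$. We may therefore bend by $k$. The new chain runs from $v_0$ to $kv_n$, we have $ky\in Z_{kv_n}$, and
\[ d(x,ky)\le d(x,a)+d(a,kb)+d(b,y)<d(x,y). \qedhere \]
\end{proof}

\begin{corollary}\label{c:bend}
The following hold, for every $v\in V$.
\begin{enumerate}
\item\label{c:lift} The action of $K$ on $\Gamma$ has the $m$--lifting property.
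\item\label{c:stab} $K\cap G_v=\langle N_F\mid F\ni v\rangle$.
\item\label{c:sep} If $w\in Kv$ and $w\ne v$, then $d(Z_v,Z_w)>2r+1$.
\item\label{c:qc} The image $\ol Z_v$ is $(\lambda+3\delta)$--quasi-convex in $\ol Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $v_0,\dots,v_n$ be a chain with $v_n=gv_0$, where $g\in K$. Apply Lemma \ref{l:bend} with any $x\in Z_{v_0}$ and with $y=gx$. The resulting local geodesic is closed, so $k_t\cdots k_1gx=x$. Since $G$ acts freely on the vertices of $Y$,
\[ k_t\cdots k_1g=1 . \]
In particular the bent chain ends at $v_0$.

Applied to a lift of a closed path in $K\bs\Gamma$, this gives \eqref{c:lift}. Applied to the one-term chain $v$, it writes any $g\in K\cap G_v$ as a product of elements of groups $N_F$ with $v\in F$. Together with Lemma \ref{l:choice}(a), this gives \eqref{c:stab}. If \eqref{c:sep} failed, then $v,w$ would be a chain which could be bent to $v,v$. This is impossible, since $(v,v)$ is not a translate of $(v,w)$.

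For \eqref{c:qc}, apply Lemma \ref{l:bend} to the one-term chain $v$ and any $x,y\in Z_v$. The $k_j$ preserve $Z_v$, so we obtain a $9\delta$--local geodesic from $\bar x$ to $\bar y$ lying within $\lambda$ of $\ol Z_v$.
\end{proof}

\subsection{The quotient action}

\begin{proposition}\label{p:step}
The group $\ol G$ is hyperbolic. Its action on $K\bs\Gamma$ has quasi-convex, virtually special vertex stabilizers, and has height less than $h$.
\end{proposition}

\begin{proof}
Identify $\ol G$ with the set of depth-zero vertices of $\ol Y$. Let $M\ge1$ bound the diameters of the finite groups $\ol P_i$ in the word metric of $\ol G$. A path in $\ol Y$ which meets depth zero exactly at its endpoints lifts to a single horoball, so its endpoints are at word distance at most $M$. This has two consequences. First, geodesics of $\ol Y$ with endpoints in $\ol G$ have depth at most $M$. Second, $\ol G\to\ol Y$ is a quasi-isometric embedding, so $\ol G$ is hyperbolic.

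The stabilizer of $\bar v$ is the image $\ol G_v$ of $G_v$. It is virtually special by Lemma \ref{l:choice}(b) and Corollary \ref{c:bend}\eqref{c:stab}. Consider a geodesic of $\ol Y$ with endpoints in $\ol A_v$. By Corollary \ref{c:bend}\eqref{c:qc}, each of its points is within $\lambda+3\delta$ of a vertex of $\ol Z_v$. This vertex has depth at most $M+\lambda+3\delta$, and a vertical path joins it to $\ol A_v$. Thus $\ol A_v$ is quasi-convex in $\ol Y$, and hence in $\ol G$ by the Morse Lemma. It is a finite union of cosets $\ol G_v\bar g$, so $\ol G_v$ is quasi-convex.

It remains to bound the height. Suppose that an infinite subgroup $H\le\ol G$ fixes $h$ distinct vertices $\bar v_1,\dots,\bar v_h$. Then $H$ preserves each $\ol Z_{v_i}$, so for some $D$ the set $H\subseteq\ol Y$ lies within $D$ of each $\ol Z_{v_i}$. Take a geodesic with endpoints in $H$. By slimness of quadrilaterals and Corollary \ref{c:bend}\eqref{c:qc}, its points further than $D+2\delta$ from both ends lie within $\lambda+5\delta=r$ of each $\ol Z_{v_i}$. Since $H$ is infinite, $\ol Y$ contains arbitrarily long geodesic edge paths $\bar\gamma$ which have depth at most $M$ and lie within $r$ of each $\ol Z_{v_i}$.

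Lift $\bar\gamma$ to a path $\gamma$ in $Y$. For each $i$, every vertex of $\gamma$ lies within $r$ of $Z_w$ for some $w\in Kv_i$. By Corollary \ref{c:bend}\eqref{c:sep}, consecutive vertices of $\gamma$ give the same $w$. So there is an $h$--element set $S\subseteq V$ for which the vertices of $\gamma$ all belong to
\[ I(S)=\{y\in Y^{(0)}\mid y\text{ has depth at most }M,\text{ and }d(y,Z_w)\le r\text{ for all }w\in S\}. \]

There are finitely many orbits of vertices of depth at most $M$, and each vertex is within $r$ of finitely many $Z_w$. So there are finitely many $G$--orbits of pairs $(y,S)$ with $|S|=h$ and $y\in I(S)$. Hence only finitely many orbits of sets $S$ occur, and each $I(S)$ is a finite union of $\Stab(S)$--orbits. Either $\Stab(S)$ is finite, or $S\in\mc F$ and $\Stab(S)=P_S$. In both cases its image in $\ol G$ is finite. The images of the sets $I(S)$ in $\ol Y$ therefore have uniformly bounded cardinality. This bounds the length of $\bar\gamma$, a contradiction.
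\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fill}]
We induct on the height. If $h=0$, the trivial subgroup works. Otherwise let $K$ be the kernel chosen above. By Corollary \ref{c:bend}\eqref{c:lift} and Proposition \ref{p:step}, the inductive hypothesis applies to the action of $\ol G$ on the simplicial graph $K\bs\Gamma$. Let $K'\lhd G$ be the preimage of the subgroup it provides. Then $G/K'$ is hyperbolic and acts on $K'\bs\Gamma$ with finite vertex stabilizers.

A closed path of length at most $m$ in $K'\bs\Gamma$ lifts to a closed path in $K\bs\Gamma$, and from there to one in $\Gamma$. Finally, $K$ is generated by elements fixing a vertex, by Lemma \ref{l:choice}(a), and an element of $K'/K$ fixing $\bar v$ lifts to $K'\cap G_v$. So $K'$ is generated by elements fixing a vertex, and it is the required subgroup.
\end{proof}

\appendix
\section{Quasi-convexity from broken geodesics}\label{s:app}

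The following lemma was used in Proposition \ref{p:convex} and Lemma \ref{l:Zqc}. The argument is the usual one for stability of quasi-geodesics \cite[III.H.1.6--1.7]{BH}.

\begin{lemma}\label{l:criterion}
Let $Z$ be a subset of a $\delta$--hyperbolic geodesic space, and let $L\ge1$. Suppose that any $x,y\in Z$ are joined by a concatenation of at most $L(d(x,y)+1)$ geodesics, all lying within $L$ of $Z$. Then $Z$ is quasi-convex, with a constant depending only on $\delta$ and $L$.
\end{lemma}

\begin{proof}
By repeated bisection, a geodesic lies within $\delta(1+\log_2k)$ of any concatenation of $k$ geodesics with the same endpoints.

Let $x,y\in Z$, and let $p$ be a point of a geodesic $[x,y]$ at maximal distance $D$ from $Z$. Choose $a\in[x,p]$ with $d(a,p)=2D+1$, and $a'\in Z$ with $d(a,a')\le D+1$. If $[x,p]$ is too short for this, take $a=a'=x$. In either case $d(p,[a,a'])\ge D$. Choose $b\in[p,y]$ and $b'\in Z$ in the same way. Then $d(a',b')\le6D+4$.

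Join $a$ to $b$ by $[a,a']$, then the concatenation from $a'$ to $b'$ given by the hypothesis, and then $[b',b]$. This path consists of at most $L(6D+5)+2$ geodesics, and its distance from $p\in[a,b]$ is at least $D-L$. Therefore
\[ D-L\le\delta\bigl(1+\log_2(L(6D+5)+2)\bigr), \]
which bounds $D$ in terms of $\delta$ and $L$.
\end{proof}

\end{document}
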